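\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint,enumerate,geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\bR}{\mathbb R}
\newcommand{\bA}{\mathbf A}
\newcommand{\be}{\boldsymbol\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\tran}{^{\mathsf T}}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\med}{med}

\begin{document}
\title[Green's function]{Green's function for second order elliptic equations with supercritical lower order coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

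\begin{abstract}
We study Green's function for $Lu=-\dv(\bA\nabla u+\vec bu)+\vec c\cdot\nabla u+du$ in an arbitrary domain in $\bR^n$, $n\ge3$, where $\bA$ is bounded, measurable and uniformly elliptic, and $d\ge\dv\vec b$. We prove that $G(x,y)\le Ce^{CW(y)}|x-y|^{2-n}$, where $W(y)$ is the integral in $r$ of the $L^{n-1}$ means of $\vec b-\vec c$ over the balls $B_r(y)$, and $C$ depends only on the dimension and the ellipticity constants. The potential is evaluated at the pole alone, so the bound is finite at almost every pole as soon as $\vec b-\vec c\in L^{n-1}$. We also obtain a Lorentz bound for the gradient and, when $d=\dv\vec b$, a lower bound. The exponential dependence is optimal, and $L^{n-1}$ cannot be replaced by weak $L^{n-1}$, or by $L^p$ for any $p<n-1$.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $n\ge3$ and $\Omega\subset\bR^n$ is a domain, possibly of infinite measure. The subject of this paper is the operator
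\[
Lu=-\dv(\bA\nabla u+\vec bu)+\vec c\cdot\nabla u+du
\]
with real measurable coefficients. The matrix $\bA$ need not be symmetric. We ask only that, for some $0<\lambda\le\Lambda$,
\begin{equation}\label{ell}
\bA(x)\xi\cdot\xi\ge\lambda|\xi|^2,\qquad|\bA(x)\xi|\le\Lambda|\xi|\qquad(x\in\Omega,\ \xi\in\bR^n).
\end{equation}
The hypotheses on the remaining coefficients are
\begin{equation}\label{low}
\vec b,\vec c\in L^2_{\rm loc}(\Omega),\qquad d\in L^1_{\rm loc}(\Omega),\qquad\be:=\vec c-\vec b\in L^{n-1}(\Omega)+L^n(\Omega),
\end{equation}
together with the distributional inequality
\begin{equation}\label{sign}
d\ge\dv\vec b.
\end{equation}
If $|\Omega|<\infty$, the last condition in \eqref{low} reads $\be\in L^{n-1}(\Omega)$. This is supercritical, since the scale invariant exponent is $n$. No norm is required to be small, and nothing is assumed about $\dv\vec c$.

Extend $\be$ by zero and consider the Wolff type potential
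\[
W(y,t)=\int_0^t\Bigl(\fint_{B_r(y)}|\be|^{n-1}\Bigr)^{\frac1{n-1}}dr,\qquad W(y)=W(y,\infty).
\]
Our main result, Theorem~\ref{Main}, provides a Green's function for $L$ such that
\begin{equation}\label{intro1}
0\le G(x,y)\le C\int_{|x-y|}^\infty e^{CW(y,t)}\,\frac{dt}{t^{n-1}},\qquad C=C(n,\lambda,\Lambda).
\end{equation}
The right side is finite for almost every $y$ and all $x\ne y$. It has the same form as the exact formula \eqref{radial} for the Laplacian with a radial drift. We deduce that
\begin{equation}\label{intro2}
G(x,y)\le Ce^{CW(y)}|x-y|^{2-n},\qquad\|\nabla G(\cdot,y)\|_{L^{\frac n{n-1},\infty}}\le Ce^{CW(y)}.
\end{equation}
When $d=\dv\vec b$, we also show that $G(x,y)$ is comparable to $|x-y|^{2-n}$ near almost every pole.

These estimates are sharp in two respects. The exponential in \eqref{intro2} cannot be replaced by a function of subexponential growth. Moreover, if $W$ is formed with the weak $L^{n-1}$ norm, or with an $L^p$ norm for $p<n-1$, then no function of $W(y)$ bounds $|x-y|^{n-2}G(x,y)$, even for $\bA=\mathbf I$; see Proposition~\ref{Weak}.

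Let us describe the earlier work. For $-\dv(\bA\nabla)$, the bound $G(x,y)\le C|x-y|^{2-n}$ is due to Littman, Stampacchia and Weinberger \cite{LSW} and to Gr\"uter and Widman \cite{GW}. Our starting point is the paper of Kim and Sakellaris \cite{KS}, where $|\Omega|<\infty$, $\vec b,\vec c\in L^n$, $d\in L^{n/2}$, and \eqref{sign} holds. They prove this bound when $\be\in L^p$ with $p>n$ \cite[Theorem 6.12]{KS}. For $\be\in L^n$ they show that it may fail \cite[Proposition 7.5]{KS}, and that the second sign condition $d\ge\dv\vec c$ restores it \cite[Theorem 7.9]{KS}. Sakellaris \cite{S} then obtained the bound in all domains for $\be\in L^{n,1}$, which is the optimal Lorentz space for a bound uniform in $y$. Independently, Mourgoglou \cite{M} obtained it for $|\be|^2$ in a Stummel--Kato class with a Dini condition. Related conditions, again uniform over all points, appear in \cite{CZ,KiSe}.

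Rougher drifts have been treated under conditions on their divergence; see Nazarov and Ural'tseva \cite{NU}, Albritton and Dong \cite{AD}, and the recent paper of Mayboroda and Pacati \cite{MP}. Those results, like \cite[Theorem 7.9]{KS}, use a cancellation that we do not assume, and they do not follow from ours. Exponential factors as in \eqref{intro1} occur in the asymptotic formulas of Maz'ya and McOwen \cite{MM}, who consider nondivergence operators with square Dini coefficients and drifts bounded by $\omega(|x|)/|x|$ with $\omega$ square Dini. They also occur in the estimates of Jaye and Verbitsky \cite{JV} for zero order perturbations.

Compared with \cite{KS,S,M}, the present paper adds the following.
\begin{enumerate}[i)]
\item The Dini condition is imposed only at the pole. Elsewhere the drift may be supercritical, down to the optimal exponent $n-1$, which is included.
\item For $\be\in L^{n,1}$ we recover the bound of \cite{S} with the optimal constant $C\exp(C\|\be\|_{n,1})$; see Corollary~\ref{Lorentz}.
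\item In the critical setting of \cite{KS}, without the second sign condition, $\sup_x|x-y|^{n-2}G(x,y)$ belongs to $L^q(\Omega)$ for every $q<\infty$; see Corollary~\ref{Critical}.
\end{enumerate}

The proof has two parts. The first is a Harnack inequality whose constant depends on the drift only through its $L^{n-1}$ norm. Combining the maximum principle with well chosen spheres is a familiar idea; see \cite{Ma,BS,AD}. Here we need only one well chosen point, where the solution attains its maximum over a ball, and we follow the medians of the solution down all the scales at that point. In the second part we follow the flux of Green's function through the dyadic annuli about the pole. The annuli where the drift is large are crossed using only Moser's logarithmic estimate. This is why the exponent in \eqref{intro1} is linear in $W$, although the logarithm of the Harnack constant is not linear in the drift.

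Section~\ref{sec2} fixes the notation, and Section~\ref{sec3} contains the Harnack inequality. In Section~\ref{sec4} we estimate approximate Green's functions, and in Section~\ref{sec5} we pass to the limit. Section~\ref{sec6} specializes the result to the subcritical and critical cases. The examples showing optimality are in Section~\ref{sec7}.

\section{Preliminaries}\label{sec2}
\subsection{Definitions}
We write $B_r=B_r(0)$ and $S_r=\partial B_r$, and we extend $\bA$ by $\lambda\mathbf I$ outside $\Omega$. A constant is \emph{structural} if it depends only on $n,\lambda,\Lambda$. The letter $C$ denotes positive structural constants. The space $Y_0^{1,2}(\Omega)$ is the completion of $C_c^\infty(\Omega)$ in the norm $\|\nabla u\|_2$; it equals $W_0^{1,2}(\Omega)$ if $|\Omega|<\infty$. For bounded $u\in Y^{1,2}_0(\Omega)$, the equation $Lu=f$ means that
\[
\mathcal B(u,\phi):=\int_\Omega\bA\nabla u\cdot\nabla\phi+u\,\vec b\cdot\nabla\phi+\phi\,\vec c\cdot\nabla u+du\phi=\int_\Omega f\phi\qquad\text{for all }\phi\in C_c^\infty(\Omega).
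\]

Let $E$ be a ball or an annulus, and let $u$ be continuous in $E$. The median $\med(u;E)$ is the number $m$ for which $\{u\le m\}$ and $\{u\ge m\}$ each fill at least half of $E$. It is unique because $E$ is connected, and it commutes with continuous strictly monotone functions of $u$. We compare medians by means of the following consequence of Poincar\'e's inequality. If $E$ is a ball of radius $r$ or the annulus $\{3r/4<|x|<3r\}$, $g\in W^{1,2}(E)$, and $a<b$, then
\begin{equation}\label{poinc}
(b-a)\min\bigl(|\{g\le a\}|,|\{g\ge b\}|\bigr)^{1/2}\le Cr\|\nabla g\|_{L^2(E)}.
\end{equation}

\subsection{Two potentials}
For $p=2$ and $p=n-1$, set
\[
K_p(y,r)=r\Bigl(\fint_{B_r(y)}|\be|^p\Bigr)^{1/p}.
\]
Then $K_2\le K_{n-1}$, and
\begin{equation}\label{doub}
K_p(y,r)\le2^{\frac np-1}K_p(y,r')\qquad\text{for }r\le r'\le2r.
\end{equation}
In this notation $W(y,t)=\int_0^tK_{n-1}(y,r)\,dr/r$. We shall prove the upper bounds with the finer potential
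\begin{equation}\label{defV}
V(y,t)=\int_0^t\Bigl(K_2(y,r)+\chi_{\{K_{n-1}(y,r)>\ep\}}\Bigr)\frac{dr}r\le\Bigl(1+\frac1\ep\Bigr)W(y,t),
\end{equation}
where $\ep\in(0,1)$ is a structural constant to be fixed in Section~\ref{sec4}. Neither potential increases when $|\be|$ is decreased.

\begin{lemma}\label{Finite}
Assume \eqref{low}. Then $W(y,1)<\infty$ for almost every $y$. Also, $\sup_yK_{n-1}(y,r)$ is bounded for $r\ge1$ and tends to $0$ as $r\to\infty$. If $\be\in L^{n-1}$, then
\begin{equation}\label{tail}
W(y)\le W(y,\rho)+C\rho^{-\frac1{n-1}}\|\be\|_{n-1}\qquad\text{for all }\rho>0.
\end{equation}
\end{lemma}
\begin{proof}
The first claim holds at each Lebesgue point of $|\be|^{n-1}$. We can write $\be=\be'+\be''$ with $\be'\in L^{n-1}$ and $\|\be''\|_n$ as small as we wish. By H\"older's inequality,
\[
K_{n-1}(y,r)\le Cr^{-\frac1{n-1}}\|\be'\|_{n-1}+C\|\be''\|_n.
\]
This gives the second claim and, with $\be''=0$, the third.
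\end{proof}

\section{A priori estimates}\label{sec3}
In this section and the next, $\be$ is any bounded measurable vector field on $\bR^n$. Solutions, subsolutions and supersolutions are $W^{1,2}_{\rm loc}$ functions, and these terms refer to
\[
L_0u=-\dv(\bA\nabla u)+\be\cdot\nabla u.
\]
The theory of \cite[Chapter 8]{GT} applies. The weak and strong maximum principles hold, the Dirichlet problem in a bounded open set is uniquely solvable, and in balls and annuli the solutions with bounded right side and Lipschitz boundary data are continuous up to the boundary. Solutions are locally H\"older continuous with a \emph{structural} exponent $\alpha\in(0,1)$, by \cite[Theorem 8.22]{GT} applied in balls of radius at most $1/\|\be\|_\infty$. We also recall that a convex Lipschitz function of a solution is a subsolution. So is the extension by zero of a nonnegative solution across a boundary sphere on which it vanishes.

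Let $\eta\in W^{1,2}\cap L^\infty$ have compact support in the set where $u$ is defined. Testing with $\eta^2u$ and with $\eta^2/u$, respectively, gives
\begin{align}
\int\eta^2|\nabla u|^2&\le C\int\bigl(|\nabla\eta|^2+|\be|^2\eta^2\bigr)u^2&&\text{for bounded subsolutions }u\ge0,\label{cacc}\\
\int\eta^2|\nabla\log u|^2&\le C\int\bigl(|\nabla\eta|^2+|\be|^2\eta^2\bigr)&&\text{for continuous supersolutions }u>0.\label{logc}
\end{align}

\subsection{Medians}
We first compare the medians of a solution on two concentric balls. It will be important that the drift may be ignored on a set of small capacity. We call $\zeta\in W^{1,2}(B_{2s}(x))$ a \emph{$\delta$-cutoff} in $B_{2s}(x)$ if $0\le\zeta\le1$ and
\[
s^{2-n}\int_{B_{2s}(x)}|\nabla\zeta|^2+s^{-n}\int_{B_{2s}(x)}(1-\zeta)^2\le\delta^2.
\]

\begin{lemma}\label{Step}
There is a structural $c_0\in(0,1)$ with the following property. For each $\theta\in(0,\frac12)$ there are $\delta\in(0,1)$ and $C_\theta>0$, depending on $\theta,n,\lambda,\Lambda$, such that if $z\ge0$ is a solution in $B_{2s}(x)$, $\zeta$ is a $\delta$-cutoff there, and $\kappa=s^{-1}\int_{B_{2s}(x)}|\zeta\be|^{n-1}$, then
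\[
c_0e^{-C_\theta\kappa}\med(z;B_s(x))\le\med(z;B_{\theta s}(x))\le e^{C_\theta(1+\kappa)}\med(z;B_s(x)).
\]
\end{lemma}
\begin{proof}
By scaling, and by adding to $z$ a constant that later tends to zero, we may assume that $x=0$, $s=1$ and $\inf z>0$. Normalize $\med(z;B_1)=1$. Put $k=\|\zeta\be\|_{L^2(B_2)}$, so that $k\le C\kappa^{1/(n-1)}$. From \eqref{logc}, with $\eta$ the product of $\zeta$ and a smooth cutoff,
\begin{equation}\label{wlog}
\|\zeta\nabla\log z\|_{L^2(B_1)}\le C(1+k).
\end{equation}
Note also that $|\{\zeta<\frac12\}|\le4\delta^2$.

Suppose the two medians differ, and let $a<b$ be their logarithms in increasing order. The function $g=\zeta\min\{1,(\log z-a)^+/(b-a)\}$ vanishes on a subset of $B_1$ of measure at least $|B_\theta|/2$. For small $\delta$, it is at least $\frac12$ on a subset of measure at least $|B_\theta|/4$. By \eqref{poinc} and \eqref{wlog},
\[
C^{-1}\theta^{n/2}\le\|\nabla g\|_{L^2(B_1)}\le\delta+\frac{C(1+k)}{b-a}.
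\]
Hence $b-a\le C_\theta(1+k)$ if $\delta$ is small. This proves the second inequality. It also proves the first when $k>\delta$, since then $1+k\le C\delta^{1-n}\kappa$.

It remains to show that $\med(z;B_\theta)\ge c_0$ when $k\le\delta$. Let $N\ge1$ be a structural number to be chosen, and take $\delta\le1/N$. The function $w=(-\log(z+e^{-N}))^+$ is a subsolution, $0\le w\le N$, and $\|\zeta\nabla w\|_{L^2(B_1)}\le C$ by \eqref{wlog}. Let $F=\zeta^2w$. Then $\|\nabla F\|_{L^2(B_1)}\le C+2N\delta\le C+2$, and $F$ vanishes on at least half of $B_1$. So $\|F\|_{W^{1,2}(B_1)}\le C$, with $C$ independent of $N$.

Let $v$ solve $\dv(\bA\nabla v)=0$ in $B_1$ with $v-F\in W^{1,2}_0(B_1)$. Then $v\ge0$ and $\|v\|_{W^{1,2}(B_1)}\le C$. By De Giorgi's estimate, $v\le C_1$ in $B_{1/2}$, where $C_1\ge1$ is independent of $N$ and $\theta$. We now fix $N=8C_1+1$.

The function $\xi=(F-v)^+\in W^{1,2}_0(B_1)$ satisfies $0\le\xi\le N$ and $\|\nabla\xi\|_2\le C$. Testing the inequality $L_0w\le0$ with $\zeta^2\xi$, we get
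\begin{align*}
\lambda\int|\nabla\xi|^2\le\int\bA\nabla F\cdot\nabla\xi
&=\int\bA\nabla w\cdot\nabla(\zeta^2\xi)-2\int\zeta\xi\,\bA\nabla w\cdot\nabla\zeta+2\int\zeta w\,\bA\nabla\zeta\cdot\nabla\xi\\
&\le N(k+2\Lambda\delta)\|\zeta\nabla w\|_{L^2(B_1)}+2\Lambda N\delta\|\nabla\xi\|_2\le CN\delta.
\end{align*}
Thus $\|\xi\|_2^2\le CN\delta$. If $\delta$ is small in terms of $\theta$, then $\xi\le C_1$ and $\zeta\ge\frac12$ on more than half of $B_\theta$. On that set $w\le4(v+\xi)\le8C_1$, and so $z\ge e^{-8C_1}-e^{-N}=:c_0$.
\end{proof}

Since $c_0$ does not depend on $\theta$, we can fix a structural $\theta\in(0,\frac12)$ with
\begin{equation}\label{theta}
\theta^{\alpha/2}\le c_0.
\end{equation}
From now on $\delta$ and $C_\theta$ are structural as well.

\begin{lemma}\label{Point}
Let $u>0$ be a solution in $B_{2s}(x_0)$, let $w$ be either $\log u$ or $-\log u$, and put $s_j=\theta^js$. Suppose that, for some $N\ge1$,
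\[
w(x)\le w(x_0)+N|x-x_0|/s\qquad\text{in }B_{2s}(x_0).
\]
Suppose also that there are $\delta$-cutoffs $\zeta_j$ in $B_{2s_j}(x_0)$, $j\ge0$, with
\begin{equation}\label{excess}
\sum_{j\ge0}\frac1{s_j}\int_{B_{2s_j}(x_0)}|\zeta_j\be|^{n-1}\le E.
\end{equation}
Then $w(x_0)\le\med(w;B_s(x_0))+C(1+E+\log N)$.
\end{lemma}
\begin{proof}
We may assume $x_0=0$, $s=1$ and $u(0)=1$. Let $\kappa_j$ be the terms in \eqref{excess}, and let $\gamma_j=c_0e^{-C_\theta\kappa_j}$. Put $v=1-u$ if $w=\log u$, and $v=u-1$ otherwise. Let $\mu_j=\med(v;B_{s_j})$.

If $2Ns_j\le1$, the hypothesis on $w$ shows that $v+4Ns_j$ is a nonnegative solution in $B_{2s_j}$. By Lemma~\ref{Step},
\[
\mu_{j+1}+4Ns_j\ge\gamma_j(\mu_j+4Ns_j)\ge\gamma_j\mu_j.
\]
We iterate this and use \eqref{theta}. For $l>J$ and $2Ns_J\le1$, we obtain
\[
\mu_J\le e^{CE}\Bigl(\theta^{-\alpha(l-J)/2}|\mu_l|+4N\sum_{j=J}^{l-1}\theta^{-\alpha(j+1-J)/2}\theta^j\Bigr).
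\]
Since $v(0)=0$, H\"older continuity gives $\mu_l=O(\theta^{\alpha l})$. The implied constant depends on $u$ and $\|\be\|_\infty$, but this term disappears as $l\to\infty$. We are left with $\mu_J\le Ce^{CE}N\theta^J$.

Hence $\mu_J\le\frac12$ for some $J\le C(1+E+\log N)$. In both cases this implies $\med(w;B_{s_J})\ge-\log2$. Finally, Lemma~\ref{Step} applied $J$ times to $u$ gives $|\med(w;B_{s_J})-\med(w;B_1)|\le C(J+E)$.
\end{proof}

\subsection{Harnack's inequality}
The next lemma is where the exponent $n-1$ is needed. It says that if one point is chosen on each of a family of concentric spheres, then most of the chosen points satisfy \eqref{excess}.

\begin{lemma}\label{Select}
Let $I\subset(0,\infty)$ be a compact interval, let $\rho\mapsto x_\rho\in S_\rho$ be a Borel map on $I$, and suppose that all the balls $B_{2s}(x_\rho)$ lie in $B_R$. There is a Borel function $E:I\to[0,\infty]$ with
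\[
\int_IE(\rho)\,d\rho\le C\int_{B_R}|\be|^{n-1}
\]
such that, for each $\rho\in I$, \eqref{excess} holds at $x_0=x_\rho$ with $E=E(\rho)$ and suitable $\delta$-cutoffs.
\end{lemma}
\begin{proof}
Let $\sigma$ be the image of Lebesgue measure on $I$ under $\rho\mapsto x_\rho$. Since $|x_\rho|=\rho$, we have $\sigma(B_t(z))\le2t$ for every ball. With a structural $T>1$ to be chosen, put
\[
U_j(z)=\sum_{i\ge j}\frac{\sigma(B_{2s_i}(z))}{s_i},\qquad E(\rho)=\sum_{j\ge0}\frac1{s_j}\int_{B_{2s_j}(x_\rho)\cap\{U_j\le4T\}}|\be|^{n-1}.
\]
By Fubini's theorem,
\[
\int_IE(\rho)\,d\rho=\int_{B_R}|\be(z)|^{n-1}\sum_{j:\,U_j(z)\le4T}\frac{\sigma(B_{2s_j}(z))}{s_j}\,dz\le4T\int_{B_R}|\be|^{n-1},
\]
because the inner sum, if nonempty, equals $U_{j}(z)$ for its first index $j$.

It now suffices to find, for given $x$ and $j$, a $\delta$-cutoff in $B_{2s_j}(x)$ that vanishes where $U_j>4T$. Let $B=B_{4s_j}(x)$ and
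\[
P(z)=\int_B\frac{d\sigma(\xi)}{|z-\xi|},\qquad\phi=\min\Bigl(1,\frac{1+P}T\Bigr).
\]
Summing a geometric series gives $U_j\le4P$ in $B_{2s_j}(x)$, so $1-\phi$ vanishes where required. Next, $\fint_BP\le C\sigma(B)/s_j\le C$, and so $\fint_B\phi^2\le\fint_B\phi\le C/T$.

As $n\ge3$, the kernel $|z|^{-1}$ is superharmonic. Thus $\phi$ is superharmonic and $1/T\le\phi\le1$; in particular $\phi\in W^{1,2}_{\rm loc}$. Take $\eta\in C_c^\infty(B)$ with $\eta=1$ on $B_{2s_j}(x)$ and $|\nabla\eta|\le C/s_j$. Testing $-\Delta\phi\ge0$ with $\eta^2\phi^{-1/2}$ gives
\[
\int\eta^2|\nabla\phi|^2\le\int\eta^2\phi^{-3/2}|\nabla\phi|^2\le16\int\phi^{1/2}|\nabla\eta|^2\le CT^{-1/2}s_j^{n-2}.
\]
So $1-\phi$ is a $\delta$-cutoff when $T$ is large.
\end{proof}

\begin{proposition}\label{Harnack}
If $u\ge0$ is a solution in $B_{4r}(x)$, then
\[
\sup_{B_r(x)}u\le C\exp\Bigl(\frac Cr\int_{B_{4r}(x)}|\be|^{n-1}\Bigr)\inf_{B_r(x)}u.
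\]
\end{proposition}
\begin{proof}
We may assume $x=0$, $r=1$, $u>0$ and $\med(u;B_2)=1$. Let $Q=1+\int_{B_4}|\be|^{n-1}$, let $w=\pm\log u$, and put $H(\rho)=\max_{\overline B_\rho}w$ for $1\le\rho\le2$. It suffices to prove $H(1)\le CQ$ for both signs, so we may suppose $H(1)\ge0$.

The function $H$ is continuous and nondecreasing. By the maximum principle, $H(\rho)$ is attained on $S_\rho$. Let $x_\rho$ be the lexicographically first point of $S_\rho$ where it is attained. This is a Borel function of $\rho$, since the set of pairs $(\rho,x)$ with $|x|=\rho$ and $w(x)=H(\rho)$ is compact.

Fix $1\le t<t'\le2$, and let $s=(t'-t)/3$ and $I=[t,t+s]$. The measure $dH$ on $[t,t']$ has mass at most $H(t')$. Take $N=C(1+H(t'))$ with $C$ large. By the weak type inequality for the maximal function of this measure,
\[
H(\rho+h)\le H(\rho)+Nh/s\qquad\text{for all }0<h\le2s,
\]
except for $\rho$ in a subset of $I$ of measure at most $s/3$. By Lemma~\ref{Select}, $E(\rho)\le CQ/s$ outside another set of measure at most $s/3$. Choose $\rho\in I$ outside both sets. Since $w(x)\le H(\rho+|x-x_\rho|)$ in $B_{2s}(x_\rho)$, Lemma~\ref{Point} applies at $x_\rho$ and yields
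\[
H(t)\le w(x_\rho)\le\med(w;B_s(x_\rho))+C(Q/s+\log N).
\]
By \eqref{logc}, $\|\nabla w\|_{L^2(B_2)}\le CQ$. Since $\med(w;B_2)=0$, \eqref{poinc} bounds the median above by $CQs^{-n/2}$. Also $C\log N\le\frac12H(t')+C$. Therefore
\[
H(t)\le\tfrac12H(t')+CQ(t'-t)^{-n/2}.
\]
We iterate along $t_i=2-q^i$, where $q\in(0,1)$ satisfies $q^{n/2}>\frac12$. As $H$ is bounded, this gives $H(1)\le CQ$.
\end{proof}

Let $T(r)=\{3r/4<|x|<3r/2\}$. Using chains of balls of radius $r/16$, we see that every solution $u\ge0$ in $\{r/2<|x|<2r\}$ satisfies
\begin{equation}\label{harn}
\sup_{T(r)}u\le C\exp\Bigl(\frac Cr\int_{B_{2r}}|\be|^{n-1}\Bigr)\inf_{T(r)}u.
\end{equation}

\section{Approximate Green's functions}\label{sec4}
We place the pole at the origin and omit it from $K_p$ and $V$. As in \cite{GW,KS}, the Dirac mass is replaced by an average over a small ball. Fix $\tau>0$ with
\begin{equation}\label{tau}
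16\tau\|\be\|_\infty\le\ep.
\end{equation}
For $\rho\ge2\tau$, let $G_\rho\in W^{1,2}_0(B_\rho)$ solve $L_0G_\rho=|B_\tau|^{-1}\chi_{B_\tau}$. These functions are nonnegative and increase with $\rho$.

Fix $r_0\in[2\tau,4\tau)$, and for integers $j$ put
\[
r_j=2^jr_0,\qquad a_j=K_2(4r_j),\qquad D_j=B_{r_{j+1}}\setminus B_{r_j}.
\]
We call an index $j\ge0$ \emph{good} if $K_{n-1}(4r_j)\le2\ep$, and \emph{bad} otherwise. The index $0$ is good by \eqref{tau}. If $j$ is good, then $a_j\le2\ep$, and the constant in \eqref{harn} is structural for $r=r_j$ and for $r=r_{j+1}$. The number $\ep$ is chosen small enough for Lemmas~\ref{First} and~\ref{Good}; the constants in their proofs do not depend on it.

\begin{lemma}\label{First}
We have $G_{r_1}\le Cr_0^{2-n}$ in $B_{r_1}$, and $G_{r_1}\ge C^{-1}r_0^{2-n}$ on $S_{r_0}$.
\end{lemma}
\begin{proof}
Scale so that $r_0=1$. Then $\|\be\|_\infty\le\ep$, and the right side of the equation is bounded by $C$ and supported in $\overline B_{1/2}$. So $G_2\le C$ by \cite[Theorem 8.16]{GT}, and hence $\|\nabla G_2\|_2\le C$. Test the equation with a smooth cutoff that equals $1$ on $B_1$ and is supported in $B_{5/4}$. By \eqref{cacc} and \eqref{harn},
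\[
1\le C\|\nabla G_2\|_{L^2(B_{5/4}\setminus B_1)}+C\ep\le C\min_{S_1}G_2+C\ep.
\]
The lower bound follows when $\ep$ is small.
\end{proof}

\subsection{Solutions in annuli}
For $0\le i<k$, let $h=h_{i,k}$ be the solution in $\{r_i<|x|<r_{k+1}\}$ with boundary values $1$ on $S_{r_i}$ and $0$ on $S_{r_{k+1}}$. We extend it to $\bR^n$ by these constants. Then $h$ is a positive supersolution in $B_{r_{k+1}}$, and $1-h$ is a positive supersolution in $\{|x|>r_i\}$.

\begin{lemma}\label{Good}
Suppose that $i,\dots,k$ are all good, and let $\Sigma=\sum_{j=i}^ka_j$. Then
\[
C^{-1}e^{-C\Sigma}\le(r_k/r_i)^{n-2}h\le Ce^{C\Sigma}\quad\text{on }S_{r_k},\qquad1-h\ge C^{-1}\quad\text{on }S_{r_{i+1}}.
\]
\end{lemma}
\begin{proof}
For $i\le j\le k$, define
\[
t_j=\min_{S_{r_j}}h,\qquad e_j=r_j^{n-2}t_j,\qquad\eta_j(x)=\min\{1,(2-|x|/r_j)^+\},\qquad f_j=\int\bA\nabla h\cdot\nabla\eta_j.
\]
Thus $f_j$ is the mean flux of $h$ through $D_j$. By the maximum principle, $h\ge t_j$ in $B_{r_j}$, and so $t_{j+1}\le t_j$. By \eqref{harn} and the maximum principle, $h\le Ct_j$ outside $B_{3r_j/4}$; this is trivial for $j=i$. We apply \eqref{cacc} to $h$ if $j>i$, and to $1-h$ if $j=i$. It gives $\int_{D_j}|\nabla h|^2\le Cr_j^{n-2}t_j^2$, and therefore
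\begin{equation}\label{flux1}
|f_j|\le Ce_j,\qquad\int_{D_j}|\be||\nabla h|\le Ca_je_j.
\end{equation}
Since $D_j\cup D_{j+1}\subset B_{4r_j}$, testing the equation with $\eta_{j+1}-\eta_j$ gives in the same way
\begin{equation}\label{flux2}
|f_{j+1}-f_j|\le Ca_je_j\qquad(i\le j<k).
\end{equation}

Next we test with $\min(h,t_j)-t_j\eta_j$. This function vanishes in $B_{r_j}$, and its absolute value is at most $Ct_l$ on $D_l$ for $l\ge j$. By \eqref{flux1},
\[
\lambda\int|\nabla\min(h,t_j)|^2\le t_jf_j+C\ep\sum_{l=j}^kt_le_l.
\]
Since $\min(h,t_j)=t_j$ on $B_{r_j}$, the left side is at least $c_1r_j^{n-2}t_j^2$ by Sobolev's inequality, with a structural $c_1>0$. Multiplying by $r_j^{n-2}$ and using $n\ge3$, we get
\begin{equation}\label{flux3}
c_1e_j^2\le e_jf_j+C\ep\sum_{l=j}^k2^{j-l}e_l^2.
\end{equation}

We claim that, if $\ep$ is small,
\begin{equation}\label{flux4}
f_j\ge\tfrac12c_1e_j\qquad(i\le j\le k).
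\end{equation}
For $j=k$ this follows at once from \eqref{flux3}. Assume it for all indices larger than $j$. By \eqref{flux2}, $f_{l+1}\le(1+C\ep)f_l$ for $j<l<k$. Also $f_{j+1}\le Ce_{j+1}\le Ce_j$. Hence $e_l\le Cf_l\le C(1+C\ep)^{l-j}e_j$ for $l>j$. If $(1+C\ep)^2\le\frac32$, the last term in \eqref{flux3} is at most $C\ep e_j^2$, with $C$ independent of $j$. This proves \eqref{flux4} for small structural $\ep$.

Now $f_j$ is comparable to $e_j$, and \eqref{flux2} gives $|f_{j+1}/f_j-1|\le Ca_j\le\frac12$. Taking the product over $j$, we find $C^{-1}e^{-C\Sigma}\le e_k/e_i\le Ce^{C\Sigma}$. Since $e_i=r_i^{n-2}$ and $t_k\le h\le Ct_k$ on $S_{r_k}$, the first assertion follows.

For the second, let $q=\min_{S_{r_{i+1}}}(1-h)$. By \eqref{harn} and the maximum principle, $1-h\le Cq$ in $B_{3r_i}$. Then \eqref{cacc} gives $f_i\le Cqr_i^{n-2}$, while $f_i\ge\frac12c_1r_i^{n-2}$ by \eqref{flux4}.
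\end{proof}

\begin{lemma}\label{Bad}
Suppose only that $i$ is good, and let $\Sigma'=\sum_{j=i}^{k+1}(1+a_j)$. Then
\[
1-h\ge e^{-C\Sigma'}\quad\text{on }S_{r_{i+1}},\qquad h\ge\exp\Bigl(-C\Sigma'-\frac C{r_k}\int_{B_{2r_k}}|\be|^{n-1}\Bigr)\quad\text{on }S_{r_k}.
\]
\end{lemma}
\begin{proof}
If $u$ is a positive continuous supersolution in $\{r_j/2<|x|<4r_j\}$, then \eqref{logc} and \eqref{poinc} give
\[
\bigl|\log\med(u;T(r_j))-\log\med(u;T(r_{j+1}))\bigr|\le C(1+a_j).
\]
Apply this to $1-h$ for $j=i+1,\dots,k+1$. Since $1-h=1$ on $T(r_{k+2})$, the median of $1-h$ on $T(r_{i+1})$ is at least $e^{-C\Sigma'}$. As $i$ is good, \eqref{harn} gives the first bound.

Next apply it to $h$ for $j=i-1,\dots,k-1$. Since $h=1$ on $T(r_{i-1})$ and $a_{i-1}\le Ca_i$, the median of $h$ on $T(r_k)$ is at least $e^{-C\Sigma'}$. Now \eqref{harn} gives the second bound.
\end{proof}

\subsection{The pointwise bounds}
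\begin{proposition}\label{Balls}
For every $r\ge2\tau$, we have on $S_r$
\[
C^{-1}\exp\Bigl(-CV(16r)-\frac Cr\int_{B_{2r}}|\be|^{n-1}\Bigr)\le r^{n-2}G_{2r}\le Ce^{CV(16r)}.
\]
\end{proposition}
\begin{proof}
Choose $r_0$ so that $r=r_N$ for some $N\ge0$. Let $M_j$ and $m_j$ be the maximum and the minimum of $G_{r_{j+1}}$ on $S_{r_j}$. For $i<k$ and $h=h_{i,k}$, we claim that
\begin{equation}\label{glue}
M_k\le\frac{M_i}q\max_{S_{r_k}}h,\qquad m_k\ge m_i\min_{S_{r_k}}h,\qquad\text{where }q=\min_{S_{r_{i+1}}}(1-h).
\end{equation}
Indeed, let $u=G_{r_{k+1}}$ and $M=\max_{S_{r_i}}u$. Since $u\ge G_{r_{i+1}}$, the maximum principle gives $m_ih\le u\le Mh$ in $\{r_i\le|x|\le r_{k+1}\}$. The difference $u-G_{r_{i+1}}$ is a solution in $B_{r_{i+1}}$ whose boundary values are at most $M(1-q)$. So $M\le M_i+M(1-q)$, that is, $M\le M_i/q$. This proves \eqref{glue}.

Let $\nu$ be the number of bad indices in $\{0,\dots,N\}$. Cut $[0,N]$ at each good index that is adjacent to one of these bad indices. Every resulting segment $[i,k]$ has $i$ good, and has $k$ good unless $k=N$. A segment either consists of good indices, or consists of one maximal run of bad indices and at most two good ones. Two segments of the first kind are never adjacent. So there are at most $2\nu+1$ segments, and those of the second kind have total length at most $2\nu$.

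We insert Lemma~\ref{Good} in \eqref{glue} on the segments of the first kind. On the others we use Lemma~\ref{Bad}, together with $h\le1$ and $1\le(r_k/r_i)^{n-2}\le e^{C\Sigma'}$. Multiplying the resulting inequalities and using Lemma~\ref{First}, we obtain
\[
r^{n-2}M_N\le Ce^{CZ},\qquad r^{n-2}m_N\ge C^{-1}\exp\Bigl(-CZ-\frac Cr\int_{B_{2r}}|\be|^{n-1}\Bigr),\qquad Z=\nu+\sum_{j=0}^{N+1}a_j.
\]
Finally, by \eqref{doub}, $a_j\le C\int_{4r_j}^{8r_j}K_2(\rho)\,d\rho/\rho$, and $K_{n-1}>\ep$ on $[4r_j,8r_j]$ when $j$ is bad. Hence $Z\le CV(16r)$.
\end{proof}

\begin{corollary}\label{Approx}
Let $D$ be a bounded open set, $0\le\mu\in L^\infty(D)$ and $y\in\bR^n$, and assume \eqref{tau}. Let $u\in W_0^{1,2}(D)$ solve $L_0u+\mu u=|B_\tau|^{-1}\chi_{B_\tau(y)}$ in $D$. Then, for all $x\in D$ and $r=|x-y|$,
\begin{equation}\label{Phi}
0\le u(x)\le\Phi(y,r):=C\int_r^\infty e^{CV(y,t)}\,t^{1-n}\,dt.
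\end{equation}
If $\mu=0$, $r\ge2\tau$ and $B_{2r}(y)\subset D$, then also
\[
u(x)\ge C^{-1}\exp\Bigl(-CV(y,16r)-\frac Cr\int_{B_{2r}(y)}|\be|^{n-1}\Bigr)r^{2-n}.
\]
\end{corollary}
\begin{proof}
Take $y=0$. By the maximum principle, $0\le u\le G_R$ whenever $D\subset B_R$, and $G_{2\rho}-G_\rho\le\max_{S_\rho}G_{2\rho}$ in $\overline B_\rho$. Let $\rho_j=2^j\max(r,2\tau)$. Summing over $\rho=\rho_j$ and using Proposition~\ref{Balls}, we get
\[
u(x)\le G_{\rho_0}(x)+C\sum_{j\ge0}\rho_j^{2-n}e^{CV(16\rho_j)}.
\]
The first term is zero if $r\ge2\tau$, and otherwise it is at most $C\rho_0^{2-n}$ by Lemma~\ref{First}. Since $V$ is nondecreasing, \eqref{Phi} follows. Under the additional hypotheses, $u\ge G_{2r}$ in $B_{2r}$, and Proposition~\ref{Balls} gives the lower bound.
\end{proof}

\section{The main construction}\label{sec5}
We return to the coefficients in \eqref{ell}--\eqref{sign}. By Lemma~\ref{Finite}, the sets
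\[
E_N=\{y\in\Omega:|y|\le N,\ W(y,1)\le N\}
\]
exhaust $\Omega$ up to a null set.

\begin{definition}\label{Def}
A measurable function $G\ge0$ on $\Omega\times\Omega$ is a \emph{Green's function} for $L$ if, for each $f\in L^\infty(\Omega)$ vanishing outside some $E_N$, the integral
\[
u(x)=\int_\Omega G(x,y)f(y)\,dy
\]
converges absolutely for almost every $x$, and $u\in Y^{1,2}_0(\Omega)\cap L^\infty(\Omega)$ solves $Lu=f$.
\end{definition}

We make no uniqueness claim for supercritical drifts, since the Dirichlet problem itself may have several solutions. For example, $1-|x|^2$ solves $-\Delta u+n|x|^{-2}x\cdot\nabla u=0$ in $B_1$. The function constructed below is a limit of kernels for operators with bounded coefficients. In the setting of \cite{KS} it is the unique Green's function; see Section~\ref{sec6}.

\begin{theorem}\label{Main}
Let $\Omega\subset\bR^n$, $n\ge3$, be a domain, and assume \eqref{ell}, \eqref{low} and \eqref{sign}. Then $L$ has a Green's function $G$ with the following properties for almost every $y\in\Omega$, where $C$ depends only on $n$, $\lambda$ and $\Lambda$.
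\begin{enumerate}[\rm(a)]
\item For almost every $x\in\Omega$,
\[
G(x,y)\le C\int_{|x-y|}^\infty e^{CW(y,t)}\,\frac{dt}{t^{n-1}}<\infty.
\]
In particular, $G(x,y)\le Ce^{CW(y)}|x-y|^{2-n}$.
\item If $W(y)<\infty$, then $G(\cdot,y)\in W^{1,2}_{\rm loc}(\Omega\setminus\{y\})$ and
\[
\|\nabla G(\cdot,y)\|_{L^{\frac n{n-1},\infty}(\Omega)}\le Ce^{CW(y)}.
\]
\item If $d=\dv\vec b$, then for almost every $x$ with $r=|x-y|<\frac12\dist(y,\partial\Omega)$,
\[
G(x,y)\ge C^{-1}\exp\Bigl(-CW(y,16r)-\frac Cr\int_{B_{2r}(y)}|\be|^{n-1}\Bigr)|x-y|^{2-n}.
\]
\end{enumerate}
All three statements hold with $V$ in place of $W$. If $\be\in L^{n-1}(\Omega)$, then $W(y)<\infty$ for almost every $y$.
\end{theorem}
\begin{proof}
The last sentence follows from Lemma~\ref{Finite}. By \eqref{defV}, it suffices to prove the rest for $V$.

\emph{Approximation.} Let $\Omega_m=\{x\in\Omega:|x|<m,\ \dist(x,\partial\Omega)>2/m\}$. Let $\vec b_m$ and $d_m$ be the mollifications of $\vec b$ and $d$ at scale $1/m$. As in \cite[Lemma 6.9]{KS}, mollification preserves \eqref{sign}, so $\mu_m=d_m-\dv\vec b_m$ is bounded and nonnegative in $\Omega_m$. Put
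\[
\be_m=\be\chi_{\{|\be|\le m\}},\qquad\vec c_m=\vec b_m+\be_m,\qquad\tau_m=\frac{\ep}{16m}.
\]
Then $\vec b_m\to\vec b$ and $\vec c_m\to\vec c$ in $L^2_{\rm loc}$, and $d_m\to d$ in $L^1_{\rm loc}$. The operator with these coefficients is
\[
L_m=-\dv(\bA\nabla)+\be_m\cdot\nabla+\mu_m.
\]
Let $G^m(\cdot,y)\in W^{1,2}_0(\Omega_m)$ solve $L_mG^m(\cdot,y)=|B_{\tau_m}|^{-1}\chi_{B_{\tau_m}(y)}$ in $\Omega_m$, and extend it by zero. It depends continuously on $y$ in $W^{1,2}_0\cap L^\infty$, so $G^m$ is jointly measurable. Since $|\be_m|\le|\be|$, Corollary~\ref{Approx} gives
\[
0\le G^m(x,y)\le\Phi(y,|x-y|),
\]
where $\Phi$ is formed from $\be$. By Lemma~\ref{Finite}, the exponential in \eqref{Phi} is $O((1+t)^{1/4})$, uniformly for $y\in E_N$. Therefore
\begin{equation}\label{major}
\Phi(y,r)\le C'r^{2-n}(1+r)^{1/4}\qquad(y\in E_N,\ r>0).
\end{equation}
Here and below, $C'$ may depend on $N$, $\be$ and $f$, but not on $m$.

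The quotients $G^m/\Phi$ are bounded in $L^2(\Omega\times\Omega,e^{-|x|-|y|}dx\,dy)$. By Mazur's lemma, there are finite convex combinations $\widetilde G^m$ of $\{G^l:l\ge m\}$ that converge almost everywhere. Let $G$ be their limit. Then (a) holds. If $d=\dv\vec b$, then $\mu_m=0$, and (c) follows from the lower bound in Corollary~\ref{Approx}.

\emph{The representation formula.} Let $f$ be as in Definition~\ref{Def}. The function $u_m=\int G^m(\cdot,y)f(y)\,dy\in W^{1,2}_0(\Omega_m)$ solves $L_mu_m=f_m$, where $f_m(x)=\fint_{B_{\tau_m}(x)}f$. By \eqref{major}, $|u_m(x)|\le C'(1+|x|)^{9/4-n}$. Testing with $u_m$ and using Lemma~\ref{Finite}, we find
\[
\int|\nabla u_m|^2\le C\int|\be|^2u_m^2+C\int|f_mu_m|\le C'\sum_{j\ge0}K_2(0,2^j)^2\,2^{j(5/2-n)}+C'\le C'.
\]
So $u_m$ is bounded in $Y^{1,2}_0(\Omega)\cap L^\infty(\Omega)$. The convergence of the coefficients then gives $\mathcal B(u_m,\phi)\to\int f\phi$ for every $\phi\in C_c^\infty(\Omega)$. The same is true for the corresponding convex combinations $\tilde u_m$. By \eqref{major} and dominated convergence, $\tilde u_m\to u=\int G(\cdot,y)f(y)\,dy$ boundedly almost everywhere, and hence weakly in $Y^{1,2}_0(\Omega)$. Thus $Lu=f$.

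\emph{The gradient.} Suppose $V(y,\infty)<\infty$, and let $\rho\ge2\tau_m$. Let $\eta$ be a standard cutoff that is supported in $\{\rho/2<|x-y|<4\rho\}$ and equals $1$ for $\rho\le|x-y|\le2\rho$. Testing with $\eta^2G^m(\cdot,y)$, as in \eqref{cacc}, gives
\[
\int_{\rho<|x-y|<2\rho}|\nabla G^m(\cdot,y)|^2\le C\bigl(1+K_2(y,4\rho)^2\bigr)e^{CV(y,\infty)}\rho^{2-n}.
\]
By \eqref{doub}, $K_2(y,4\rho)\le CV(y,\infty)$. Summing over dyadic annuli, we obtain
\[
\int_{|x-y|>\rho}|\nabla G^m(\cdot,y)|^2\le M^2\rho^{2-n},\qquad M=Ce^{CV(y,\infty)}.
\]
By convexity and lower semicontinuity, for almost every $y$ this holds for $G(\cdot,y)$ and all $\rho>0$. Hence $|\{|\nabla G(\cdot,y)|>t\}|\le C\rho^n+M^2\rho^{2-n}t^{-2}$. The choice $\rho=(M/t)^{1/(n-1)}$ proves (b).
\end{proof}

\section{The subcritical and critical cases}\label{sec6}
Suppose that, in addition to \eqref{ell} and \eqref{sign},
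\begin{equation}\label{KSset}
|\Omega|<\infty,\qquad\vec b,\vec c\in L^n(\Omega),\qquad d\in L^{n/2}(\Omega).
\end{equation}
Then the equations $Lu=F$ and $L\tran v=F$ are uniquely solvable in $W^{1,2}_0(\Omega)$ for each $F\in W^{-1,2}(\Omega)$ \cite[Lemmas 4.2 and 4.4]{KS}. So Definition~\ref{Def} determines $G$ almost everywhere. Let $L\tran v=\phi\in L^\infty(\Omega)$, and let $f,u$ be as in that definition. The identity $\int fv=\int u\phi$ shows that $v(y)=\int G(x,y)\phi(x)\,dx$ for almost every $y$. Thus $G$ is the Green's function of \cite[Definition 5.1]{KS}.

The first corollary does not need \eqref{KSset}. We write $\|\be\|_{n,1}=\int_0^\infty|\{|\be|>t\}|^{1/n}dt$.

\begin{corollary}\label{Lorentz}
If $\be\in L^{n,1}(\Omega)$ in Theorem~\ref{Main}, then for almost all $x$ and $y$,
\[
|x-y|^{n-2}G(x,y)+\|\nabla G(\cdot,y)\|_{L^{\frac n{n-1},\infty}(\Omega)}\le C\exp\bigl(C\|\be\|_{n,1}\bigr).
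\]
If $|\Omega|<\infty$ and $p>n$, the norm $\|\be\|_{n,1}$ may be replaced by $C_{n,p}|\Omega|^{\frac1n-\frac1p}\|\be\|_p$.
\end{corollary}
\begin{proof}
Write $|\be|=\int_0^\infty\chi_{\{|\be|>t\}}dt$. By Minkowski's inequality,
\[
W(y)\le\int_0^\infty\!\!\int_0^\infty\min\Bigl(1,\frac{|\{|\be|>t\}|}{|B_r|}\Bigr)^{\frac1{n-1}}dr\,dt=C\|\be\|_{n,1}.
\]
The last claim follows from $|\{|\be|>t\}|\le\min(|\Omega|,t^{-p}\|\be\|_p^p)$.
\end{proof}

\begin{corollary}\label{Critical}
Assume \eqref{ell}, \eqref{sign} and \eqref{KSset}, with $\be\ne0$. Then $G(x,y)\le Ce^{CW(y)}|x-y|^{2-n}$ almost everywhere, and
\[
\fint_\Omega\exp\biggl[\Bigl(\frac{W(y)}{C\|\be\|_n}\Bigr)^{\frac n{n-1}}\biggr]dy\le C.
\]
In particular, $\operatorname{ess\,sup}_x|x-y|^{n-2}G(x,y)$ belongs to $L^q(\Omega)$ for every $q<\infty$.
\end{corollary}
\begin{proof}
Only the integral bound needs proof, and we use Hedberg's argument \cite{H}. By homogeneity, assume $\|\be\|_n=1$. Let $R=|\Omega|^{1/n}$ and $g=|\be|^{n-1}$, and let $\mathcal M$ be the $(n-1)$th root of the maximal function of $g$. Then $\|\mathcal M\|_n\le C$. If $g^*$ is the decreasing rearrangement of $g$, Hardy's inequality gives
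\[
\int_0^\infty K_{n-1}(y,r)^n\frac{dr}r\le C\int_0^\infty\Bigl(\frac1s\int_0^sg^*\Bigr)^{\frac n{n-1}}ds\le C.
\]
For $\rho\le R$, split the integral defining $W(y)$ at $\rho$ and $R$. H\"older's inequality and \eqref{tail} give
\[
W(y)\le\rho\mathcal M(y)+C\bigl(\log(R/\rho)\bigr)^{\frac{n-1}n}+C.
\]
With $\rho=R/(1+R\mathcal M(y))$, we get $W^{n/(n-1)}\le C+C\log(1+R\mathcal M)$. Since $\fint_\Omega(R\mathcal M)^n\le C$, the bound follows.
\end{proof}

By \cite[Proposition 7.5]{KS}, the last statement of Corollary~\ref{Critical} is false for $q=\infty$.

\section{Optimality}\label{sec7}
In this section $L=-\Delta+\be\cdot\nabla$, the drift is bounded, and $\Omega$ is a ball. So $G$ is unique, and $u=\fint_{B_\tau}G(\cdot,y)\,dy$ is the $W^{1,2}_0$ solution of $Lu=|B_\tau|^{-1}\chi_{B_\tau}$. We write $x=(x',x_n)$ and $\vec e_n=(0,1)$.

\subsection{The exponential factor}
Let $\Omega=B_R$ and $\be=\varphi(|x|)x/|x|$. Solving the radial equation for $u$ and letting $\tau\to0$, we obtain
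\begin{equation}\label{radial}
\lim_{\tau\to0}\fint_{B_\tau}G(x,y)\,dy=\frac1{n|B_1|}\int_{|x|}^R\exp\Bigl(\int_0^t\varphi(r)\,dr\Bigr)\frac{dt}{t^{n-1}}.
\end{equation}
Take $R=1$ and $\varphi\equiv M>0$. Then $\sup_yW(y)\le C\|\be\|_{n,1}\le CM$, while \eqref{radial} is at least $C^{-1}e^{M/2}$ for $|x|\le\frac12$. So the exponential growth in Theorem~\ref{Main}(a) and Corollary~\ref{Lorentz} is attained.

\subsection{The exponent $n-1$}
Let $\|g\|_{L^{p,\infty}}=\sup_{s>0}s|\{|g|>s\}|^{1/p}$, and define
\[
\widetilde W(y)=\int_0^\infty|B_r|^{-\frac1{n-1}}\|\be\|_{L^{n-1,\infty}(B_r(y))}\,dr.
\]
For $1\le p<n-1$ we have $\int_0^\infty(\fint_{B_r(y)}|\be|^p)^{1/p}dr\le C_{n,p}\widetilde W(y)$. The next proposition therefore also rules out every exponent below $n-1$. The drift is supported in a thin tube that leads from a fixed point almost to the pole.

\begin{proposition}\label{Weak}
For any $T>1$ and $\eta>0$ there are $\tau\in(0,\frac18)$ and a bounded drift $\be$ in $\Omega=B_2$ such that $\widetilde W\le\eta$ in $B_\tau$, while $G>T/4$ on a subset of $B_{1/8}(\vec e_n/2)\times B_\tau$ of positive measure.
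\end{proposition}
\begin{proof}
Let $\Gamma\in W^{1,2}_0(B_2)$ solve $-\Delta\Gamma=|B_\tau|^{-1}\chi_{B_\tau}$. Fix $\tau$ so small that $\Gamma>T$ on $\overline B_{2\tau}$. For large $N$, put
\[
a(t)=\exp\bigl(e^{N(1+t)}\bigr),\qquad\psi(x)=T\bigl(1-x_n-a(x_n)|x'|^2\bigr),\qquad D=\{x\in B_2:x_n>0,\ \psi>\Gamma\}.
\]
On $D$ we have $x_n<1$, $|x'|<a(x_n)^{-1/2}\le\tau$ and $|x|>2\tau$, and hence $x_n>\tau$. So $\overline D$ is a compact subset of $B_2\cap\{x_n>0\}$, and $\Gamma$ is harmonic near it. For large $N$ we also have $0<a''\le a^2$ on $[0,1]$. Since $a'>0$, on $D$
\[
-\partial_n\psi\ge T,\qquad|\nabla_{x'}\psi|=2Ta|x'|,\qquad|\Delta\psi|=T\bigl(2(n-1)a+a''|x'|^2\bigr)\le CTa.
\]
Define $\be=\chi_D\,\Delta\psi\,\nabla\psi/|\nabla\psi|^2$. Then $|\be|\le C_2\min(a(x_n),1/|x'|)$, where $C_2$ depends only on $n$.

The function $v=\Gamma+(\psi-\Gamma)\chi_D$ is Lipschitz and belongs to $W_0^{1,2}(B_2)$. Kato's inequality gives $-\Delta v\le-\Delta\Gamma-\chi_D\Delta\psi$, and $\be\cdot\nabla v=\chi_D\Delta\psi$. Thus $Lv\le|B_\tau|^{-1}\chi_{B_\tau}$, and so $u\ge v$ by the maximum principle. Since $v(\vec e_n/2)\ge\psi(\vec e_n/2)=T/2$, the assertion about $G$ follows.

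We turn to $\widetilde W$. Let $s>0$. The section of $\{|\be|>C_2s\}$ at height $x_n=t$ is empty unless $s<a(t)$, and it lies in a ball of radius $\min(a(t)^{-1/2},1/s)$. Hence
\[
s^{n-1}|\{|\be|>C_2s\}|\le C\int_0^1\chi_{\{s<a(t)\}}\min\bigl(1,s\,a(t)^{-1/2}\bigr)^{n-1}dt.
\]
The set of $t$ with $a(t)^{1/4}<s<a(t)$ has length at most $(\log4)/N$. Where $s\le a(t)^{1/4}$, the integrand is at most $a(0)^{-1/2}\le1/N$. Therefore $\|\be\|_{L^{n-1,\infty}}^{n-1}\le C/N$. For $y\in B_\tau$ the drift vanishes on $B_\tau(y)$, so $\widetilde W(y)\le C(\tau N)^{-1/(n-1)}$. This is at most $\eta$ for large $N$.
\end{proof}

\subsection{The lower bound}
By \eqref{doub}, Theorem~\ref{Main}(c) implies $G(x,y)\ge C^{-1}\exp(-CW(y)^{n-1})|x-y|^{2-n}$. In contrast with the upper bound, the power $n-1$ is needed here.

\begin{proposition}
For arbitrarily large $M$ there is a bounded drift in $\Omega=B_4$ such that $W\le CM$ in $B_{1/8}$, while $G<\exp(-\frac12M^{n-1})$ on a subset of $B_{1/8}(\vec e_n)\times B_{1/8}$ of positive measure.
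\end{proposition}
\begin{proof}
Let $\eta=\exp(-M^{n-1})$ and
\[
\psi(x)=|x'|^2+\eta(4-x_n)+\bigl((\tfrac12-x_n)^+\bigr)^3,\qquad\be=\chi_{B_4\setminus B_{1/4}}\,\frac{\Delta\psi\,\nabla\psi}{|\nabla\psi|^2}.
\]
Then $|\be|\le C/(\eta+|x'|)$, so $\|\be\|_{n-1}\le CM$. For $y\in B_{1/8}$ we have $W(y,\frac18)=0$, and \eqref{tail} gives $W(y)\le CM$. By Theorem~\ref{Main}(a), $u=\fint_{B_{1/8}}G(\cdot,y)\,dy$ is at most $Ce^{CM}$ on $S_{1/4}$. The function $\psi$ is a positive solution in $B_4\setminus\overline B_{1/4}$, and $\psi\ge\frac1{64}$ on $S_{1/4}$. By the maximum principle,
\[
u(\vec e_n)\le Ce^{CM}\psi(\vec e_n)=3Ce^{CM}\eta<\exp\bigl(-\tfrac12M^{n-1}\bigr)
\]
for large $M$, because $n\ge3$. The claim follows from the continuity of $u$.
\end{proof}

\end{document}
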